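# A Short Proof that Efficient Sortation Is Fixed-Parameter Tractable in the Number of Commodities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parcel sortation in a logistical network can be modeled as the search for a subgraph of small outdegree in the transitive closure of a digraph that connects $k$ given source-destination pairs. Ganian, Hoang and Wietheger (MFCS 2026) proved that this problem is fixed-parameter tractable with respect to $k$, both when the routes of the commodities are prescribed and when they are free. Their proof uses four different algorithms, one of which relies on Ramsey's Theorem. We give a short, self-contained proof by a single algorithm that handles both problems and every outdegree bound in time $2^{\mathcal O(k2^k)}\cdot|I|^{\mathcal O(1)}$. The algorithm guesses a template for the solution and then deletes vertices that cannot imitate it, until none is left to delete.

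## 1 Introduction

Many routing problems on graphs ask for paths that stay out of each other's way. In *parcel sortation*, it is instead desirable for paths to travel together. A facility needs one *sort point* for each facility to which it sends sorted parcels, and it has room for only a few of them. Parcels that are packed into a common container can pass through intermediate facilities without being sorted there.

Van Dyk, Klause, Koenemann and Megow [7] modeled this task by letting each sort point be an edge of the transitive closure $\mathcal T(D)$ of the network $D$. In their formulation, every commodity comes with a prescribed route. Ganian, Hoang and Wietheger [4] added a variant in which the routes are free.

> **Min-Degree Sort Point Problem (MD-SPP)**
>
> **Input:** A digraph $D=(V,E)$, a target $T\in\mathbb N$, and commodities $(s_i,t_i,P_i)$ for $i=1,\dots,k$, where $P_i$ is an $s_i$-$t_i$-path in $D$.
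>
> **Task:** Decide whether some $H\subseteq\mathcal T(D)$ of maximum outdegree at most $T$ contains, for every $i$, an $s_i$-$t_i$-path that lies in $\mathcal T(P_i)$.

> **Min-Degree Routing and Sort Point Problem (MD-RSPP)**
>
> **Input:** A digraph $D=(V,E)$, a target $T\in\mathbb N$, and commodities $(s_i,t_i)\in V\times V$ for $i=1,\dots,k$.
>
> **Task:** Decide whether some $H\subseteq\mathcal T(D)$ of maximum outdegree at most $T$ contains an $s_i$-$t_i$-path for every $i$.

Both problems are NP-hard on orientations of stars [7, 4], and also for $T=2$ [4]. On the positive side, Ganian, Hoang and Wietheger showed that both are fixed-parameter tractable with respect to $k$ [4, Section 4]. Their proof splits into the four cases listed in Table 1. They close by asking for a unified algorithm that avoids machinery such as Ramsey's Theorem and color coding.

| Problem | Target | Argument in [4] |
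|---|---|---|
| MD-SPP | $T\le1$ | A separate kernel |
| MD-SPP | $T\ge2$ | An auxiliary problem, a rerouting induction, and Ramsey's Theorem |
| MD-RSPP | $T\le1$ | A three-phase polynomial-time algorithm |
| MD-RSPP | $T\ge2$ | Rewiring of strongly connected components, color coding, and templates |

**Table 1.** The four cases of the earlier proof. Theorem 6 covers all of them at once.

### 1.1 Contributions

We reprove the fixed-parameter tractability of both problems with one algorithm and no case distinction (Theorem 6). Its running time, $2^{\mathcal O(k2^k)}\cdot|I|^{\mathcal O(1)}$, matches the bound stated in [4] for MD-RSPP. For MD-SPP, it replaces a dependence on a Ramsey number with $2^{k-1}$ colors. The proof invokes no external results.

The closest earlier argument is the algorithm for MD-RSPP in [4, Section 4.2], and we keep its outline. That algorithm bounds the size of a solution, colors the vertices, guesses a template on the colors, and lets each "viable" vertex imitate the out-edges of its color. It decides viability along a topological order, so it first has to rewire the strongly connected components of the solution. As its authors point out, this rewiring may violate prescribed routes, which is why they treat MD-SPP by other means.

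Our main observation is that cycles need no treatment at all. We take the *largest* set of vertices in which everyone can imitate their color using only members of the set. This set is found by repeated deletion, and no order is involved. Each commodity then follows its own path of the template, and it does not matter whether the cycles of the template close up in $D$. Since nothing is rewired, prescribed routes are respected simply by recording which commodities use each template edge.

The remaining ingredients are adaptations of known ideas. Lemma 2 is a version for edges of the shortcutting argument that [4, Section 4] applies to vertices. Lemma 3 is an elementary form of the color coding of Alon, Yuster and Zwick [1], based on the folklore fact that a few binary strings are told apart by a few positions (cf. [2]). The deletion routine is the standard way to enforce arc consistency [6] or to compute a largest simulation [5].

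## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $n=|V|$. To exclude trivial instances, we assume $k\ge1$ and $n\ge2$.

### 2.1 Graph Terminology

All graphs are directed. A path does not repeat vertices and may consist of a single vertex. Its *length* is its number of edges. The *transitive closure* $\mathcal T(G)$ has vertex set $V(G)$, and it has an edge $(u,v)$ whenever $u\ne v$ and $G$ contains a $u$-$v$-path. We call $G$ *transitive* if $\mathcal T(G)=G$. Every transitive closure is transitive.

### 2.2 Parameterized Complexity

A problem is *fixed-parameter tractable* (FPT) with respect to $k$ if its instances $I$ can be decided in time $f(k)\cdot|I|^{\mathcal O(1)}$ for a computable function $f$; see [3].

### 2.3 Problem-Specific Definitions

We call $s_1,\dots,s_k$ the *sources*. The vertices $s_i$ and $t_i$ are the *terminals*. For $i\in[k]$, let

$$
G_i=\begin{cases}\mathcal T(P_i)&\text{for MD-SPP,}\\ \mathcal T(D)&\text{for MD-RSPP.}\end{cases}
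$$

Each $G_i$ is a transitive subgraph of $\mathcal T(D)$ and can be computed in polynomial time. This is all we use about these graphs, so from now on we do not distinguish between the two problems.

As in [4], a *witness path* for commodity $i$ is an $s_i$-$t_i$-path in $G_i$. A *solution path cover* is a tuple $(Q_1,\dots,Q_k)$ of witness paths, one per commodity, whose union has maximum outdegree at most $T$. Any graph $H$ as in the problem statements contains such a tuple, and the union of such a tuple is a valid choice of $H$. This gives the following.

**Observation 1.** *An instance is a YES-instance if and only if it has a solution path cover.*

## 3 Parameterizing by the Number of Commodities

We first show that small solutions suffice.

**Lemma 2.** *Every YES-instance has a solution path cover whose union has fewer than $2^k$ edges.*

*Proof.* Choose a solution path cover $(Q_1,\dots,Q_k)$ of minimum total length, and let $H$ be its union. Each edge of $H$ is used by a nonempty set of commodities. It suffices to show that these sets are pairwise distinct.

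Suppose that two distinct edges $e=(a,a')$ and $f=(b,b')$ are used by the same set $B\subseteq[k]$. Modify $Q_i$ for each $i\in B$ as follows.

- If $Q_i$ traverses $e$ before $f$, replace its subpath from $a$ to $b'$ by the edge $(a,b')$.
- Otherwise, replace its subpath from $b$ to $a'$ by the edge $(b,a')$.

Since $G_i$ is transitive, the result is again a witness path. It is shorter, because the replaced subpath contains both $e$ and $f$. The paths $Q_i$ with $i\notin B$ use neither $e$ nor $f$. Hence the new union is contained in the graph obtained from $H$ by exchanging $(a,a')$ for $(a,b')$ and $(b,b')$ for $(b,a')$. These exchanges increase no outdegree, so we have found a solution path cover of smaller total length, a contradiction. ∎

### 3.1 Separating the Vertices of a Solution

A partition of $V$ *separates* a set $S\subseteq V$ if no class contains two vertices of $S$. We need a short list of partitions, one of which separates the vertices of an unknown small solution.

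**Lemma 3.** *In time $2^{\mathcal O(k2^k)}\cdot n^{\mathcal O(1)}$, one can compute a family $\mathcal F$ of partitions of $V$ such that:*

1. *in each member of $\mathcal F$, every terminal forms a singleton class, and there are at most $2^k$ other classes;*
2. *every set $S\subseteq V$ with at most $2^k$ non-terminals is separated by some member of $\mathcal F$.*

*Proof.* Let $r=2^k$, and label the vertices by distinct binary strings of length $\ell=\lceil\log_2n\rceil$. Start with the partition in which each terminal is a singleton and the non-terminals, if there are any, form one class. A *split* picks a class and a position at which its labels are not all equal, and divides the class in two according to the bit at that position. Let $\mathcal F$ consist of all partitions obtained by fewer than $r$ splits. Then (1) holds.

For (2), as long as some class contains two vertices of $S$, split it at a position where their labels differ. Each such split increases the number of classes that contain a non-terminal of $S$. This number is positive before the first split and never exceeds $r$. Thus $S$ is separated after fewer than $r$ splits.

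There are at most $r(r\ell)^r$ sequences of splits to try. As $\ell^r/r!\le e^\ell\le4n^2$, this number is at most $r^{\mathcal O(r)}\cdot n^2=2^{\mathcal O(k2^k)}\cdot n^2$. ∎

### 3.2 A Fixed-Parameter Algorithm for Both Problems

A template specifies the sequence of classes that each commodity visits.

**Definition 4 (Template, closed set).** Let $\Pi\in\mathcal F$. A *template* over $\Pi$ is a tuple $(W_1,\dots,W_k)$ of paths in the complete digraph with vertex set $\Pi$ such that $W_i$ leads from $\{s_i\}$ to $\{t_i\}$, and the union $\Gamma$ of these paths has fewer than $2^k$ edges and maximum outdegree at most $T$.

Let $(X,Y)$ be an edge of $\Gamma$ and let $v\in X$. A vertex $w\in Y$ is a *$Y$-successor* of $v$ if

$$(v,w)\in E(G_i)\quad\text{for every } i \text{ such that } W_i \text{ contains the edge } (X,Y).$$

A set $A\subseteq V$ is *closed* for the template if, for every edge $(X,Y)$ of $\Gamma$, every vertex of $A\cap X$ has a $Y$-successor in $A$.

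The next lemma is the core of the proof.

**Lemma 5.** *An instance is a YES-instance if and only if some template over some $\Pi\in\mathcal F$ has a closed set that contains all sources.*

*Proof.* Suppose that we have a YES-instance. Take a solution path cover $(Q_1,\dots,Q_k)$ as in Lemma 2, with union $H$, and let $S=V(H)$. Every non-terminal in $S$ is the head of an edge of $H$, so there are fewer than $2^k$ of them. By Lemma 3, some $\Pi\in\mathcal F$ separates $S$.

Obtain $W_i$ from $Q_i$ by replacing each vertex by its class. This replacement is injective on $S$. Hence each $W_i$ is a path and their union $\Gamma$ is isomorphic to $H$, so $(W_1,\dots,W_k)$ is a template.

The set $S$ contains all sources, and we claim that it is closed. Let $(X,Y)$ be an edge of $\Gamma$, and let $v$ and $w$ be the unique vertices of $S$ in $X$ and $Y$, respectively. Whenever $W_i$ contains $(X,Y)$, the path $Q_i$ contains $(v,w)$, and so $(v,w)\in E(G_i)$. Thus $w$ is a $Y$-successor of $v$, as required.

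Conversely, let $A$ be a closed set for a template $(W_1,\dots,W_k)$, and suppose that $A$ contains all sources. For each edge $(X,Y)$ of $\Gamma$ and each $v\in A\cap X$, fix one $Y$-successor $\sigma(v,Y)\in A$. The same choice is used for all commodities. If $W_i=(X_0,\dots,X_m)$, define $Q_i=(v_0,\dots,v_m)$ by

$$v_0=s_i,\qquad v_j=\sigma(v_{j-1},X_j)\quad\text{for } j=1,\dots,m.$$

By induction, $v_j$ is well defined and lies in $A\cap X_j$. The classes $X_j$ are distinct, so $Q_i$ is a path. Its edges lie in $G_i$ by the definition of successors, and it ends at $t_i$ because $X_m=\{t_i\}$. Hence $Q_i$ is a witness path.

Finally, consider a vertex $v$ in a class $X$. Every edge of $Q_1\cup\dots\cup Q_k$ that leaves $v$ has the form $(v,\sigma(v,Y))$ for an out-neighbor $Y$ of $X$ in $\Gamma$. There are at most $T$ such classes $Y$, so $v$ has outdegree at most $T$. Therefore $(Q_1,\dots,Q_k)$ is a solution path cover. ∎

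Note that the solution built in the second half of the proof need not be a copy of $\Gamma$. Two commodities that visit the same class may do so at different vertices. This freedom is what makes closed sets easy to find, and it yields the theorem.

**Theorem 6.** *MD-SPP and MD-RSPP are in FPT with respect to the number $k$ of commodities. More precisely, a deterministic algorithm decides any instance $I$ of either problem in time $2^{\mathcal O(k2^k)}\cdot|I|^{\mathcal O(1)}$, and outputs a solution if there is one.*

*Proof.* For every $\Pi\in\mathcal F$ and every template over $\Pi$, do the following.

1. Set $A:=V$.
2. While there are an edge $(X,Y)$ of $\Gamma$ and a vertex $v\in A\cap X$ with no $Y$-successor in $A$, delete $v$ from $A$.
3. If $A$ contains all sources, answer YES.

If no template leads to the answer YES, answer NO.

The set $A$ is closed when Step 2 ends. Moreover, it contains every closed set $A'$. Otherwise, consider the first vertex of $A'$ to be deleted. At that moment $A'\subseteq A$, so this vertex has all the required successors in $A$ and cannot be deleted. Thus Step 3 succeeds exactly when some closed set contains all sources, and the algorithm is correct by Lemma 5. The proof of that lemma also turns $A$ into a solution in polynomial time.

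It remains to bound the running time. Each $\Pi\in\mathcal F$ has at most $h=2^k+2k$ classes. A template over $\Pi$ is determined by the list of its fewer than $2^k$ edges, each given together with the set of indices $i$ for which $W_i$ contains it. We can therefore enumerate all templates by inspecting at most

$$(h^2\,2^k+1)^{2^k}=2^{\mathcal O(k2^k)}$$

lists. For each template, Step 2 makes at most $n$ deletions and takes polynomial time. Together with Lemma 3, this gives the claimed bound. ∎

## 4 Concluding Remarks and Discussion

The proof explains why MD-SPP and MD-RSPP behave alike when parameterized by the number of commodities: in both, each commodity is confined to a transitive digraph $G_i$. Transitivity is needed only for the shortcuts in Lemma 2. The same algorithm thus solves instances that mix prescribed and free routes, or that restrict each commodity to its own subnetwork of $D$.

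With regard to the question raised in [4], the algorithm is unified and does not use Ramsey's Theorem. The idea of color coding is still present, although only through the bit splitting of Lemma 3. We leave open whether this step can be removed as well, and whether the dependence on $k$ can be lowered to $2^{k^{\mathcal O(1)}}$.
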